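# The Energy Cost of Interference in Gaussian Many-Access Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies the Gaussian many-access channel with $\mu n$ users at blocklength $n$, $M$ messages per user, and per-user error probability $\epsilon$. It has been conjectured that, below a critical density $\mu$, the users need no more energy than a single user. It is shown that this holds if, and only if, $\mu\le 1/(M-1)$, which is the range covered by orthogonal access.

The nearly flat energy–density curve seen in numerical work is then explained by a second-order analysis in the payload. Let $\mu=\lambda/(\sqrt2(\ln M)^{3/2})$ and $M\to\infty$. For unit noise variance, the square root of the minimum energy is $\sqrt{2\ln M}+\max\{Q^{-1}(\epsilon),\lambda/2\}$, up to a correction that vanishes with $\epsilon$. Below the knee of this curve, the correction is shown to lie between $\lambda\epsilon/2$ and $\lambda\epsilon$. Hence every code pays for interference, at least half as much as Gaussian random codes do. The same bounds hold for random user activity and for unsourced random access.

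## I. Introduction

In the many-access channel (MnAC) of Chen *et al.* [1], the number of users grows with the blocklength. The model describes a receiver that serves a very large population of low-energy devices. Ravi and Koch [2] showed that no positive rate per unit-energy is achievable if the number of users is linear in the blocklength and the error probability must vanish. Polyanskiy [3] instead fixed the number of messages $M$, the user density $\mu$, and the per-user error probability $\epsilon$. The minimum energy per user, $E^*(M,\mu,\epsilon)$, is then finite, and it has become a standard benchmark for massive access.

Upper bounds on $E^*$ have been obtained by random coding [3], by Gaussian comparison inequalities [4], and by spatial coupling with approximate message passing [6], [7]. To our knowledge, only two lower bounds are available for arbitrary codes. One is the single-user energy $E_1(M,\epsilon)$, and the other follows from Fano's inequality; see [3], [4], [8].

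Numerically, these bounds show a striking effect. The energy stays near $E_1$ as the density grows from zero, and then rises abruptly. Zadik *et al.* [4] called this perfect multi-user interference cancellation. The conjecture that communication is free of interference below a critical density is recorded in [2, Sec. V], where it is verified for $M=2$ and $\mu\le1$. Kowshik and Polyanskiy [5] describe the cancellation as almost perfect and summarize the numerical evidence by the approximation
$$E^*(M,\mu,\epsilon)\approx\max\Big\{E_1(M,\epsilon),\ \frac{M^{2\mu}-1}{\mu}\Big\},\tag{1}$$
written here for a real channel with unit noise variance. The known lower bounds are constant on the flat part of the curve, so they cannot decide whether it is really flat.

We obtain the following results.

1. Theorem 1 settles the conjecture for every payload and error probability: $E^*=E_1$ if, and only if, $\mu\le1/(M-1)$.

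2. Theorem 2 proves a second-order form of (1) for large payloads. For small $\epsilon$, it places the knee at $\mu\approx\sqrt2\,Q^{-1}(\epsilon)(\ln M)^{-3/2}$.

3. Theorem 2 also determines the cost of interference below the knee within a factor of two: $E^*-E_1$ is asymptotically between $\frac12\mu\epsilon E_1^2$ and $\mu\epsilon E_1^2$. The lower bound comes from a new converse that applies a sum-rate constraint to sets of users selected by the noise.

4. Theorem 5 extends these bounds to random user activity and to unsourced random access.

Section II defines the problem. Section III treats the case where all users are active, and Section IV treats random access. Section V relates the results to earlier work, and Section VI concludes. The lemmas are proved in the appendices.

## II. Problem Formulation and Preliminaries

### A. Model and Definitions

There are $k$ users with independent messages $W_i$, each uniform on $\{1,\dots,M\}$. User $i$ sends $X_i=x_i(W_i)\in\mathbb R^n$, and the receiver observes
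$$Y=\sum_{i=1}^kX_i+Z,\qquad Z\sim\mathcal N(0,I_n).$$
For noise variance $N_0/2$, replace $E$ by $2E/N_0$ throughout.

**Definition 1.** An $(n,k,M,E,\epsilon)$ code consists of codewords with $\|x_i(w)\|^2\le E$ and decoders $\hat W_i(Y)$ with
$$\frac1k\sum_{i=1}^k\Pr(\hat W_i\ne W_i)\le\epsilon .$$

**Definition 2.** $E^*(M,\mu,\epsilon)$ is the infimum of all $E$ for which $(n,\lfloor\mu n\rfloor,M,E,\epsilon)$ codes exist for all large $n$.

### B. Notation

Logarithms are natural, $L=\ln M$, and $u_+=\max\{u,0\}$. The standard Gaussian density, distribution function and tail function are $\varphi$, $\Phi$ and $Q$. The density of $Z$ is $\gamma$. We write $q=Q^{-1}(\epsilon)$ and $S_B=\sum_{i\in B}X_i$.

### C. The Single-User Channel

We use the recently proved weak simplex theorem [9, Sec. 2], with its equality case [10, Th. 3(b)]. Among all codebooks of $M$ vectors of energy at most $E>0$, in any dimension, the smallest error probability is
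$$e_1(M,E)=1-\int\varphi(s)\,\Phi\Big(s+\sqrt{\tfrac{EM}{M-1}}\Big)^{M-1}ds .\tag{2}$$
It is attained only by centered regular simplices of squared radius $E$.

For $0<\epsilon<1-1/M$, let $E_1(M,\epsilon)$ solve $e_1(M,E)=\epsilon$. Revealing the messages of all other users shows that $E^*\ge E_1$. The maximum of $M-1$ independent standard Gaussians is $\sqrt{2L}+o(1)$ in probability, so (2) gives
$$\sqrt{E_1(M,\epsilon)}=\sqrt{2L}+q+o(1),\qquad M\to\infty .\tag{3}$$

## III. Minimum Energy of Non-Random Many-Access Channels

### A. Main Results

**Theorem 1.** Let $M\ge2$ and $0<\epsilon<1-1/M$.

1) If $\mu\le1/(M-1)$, then $E^*(M,\mu,\epsilon)=E_1(M,\epsilon)$.

2) If $\mu>1/(M-1)$, then $E^*(M,\mu,\epsilon)>E_1(M,\epsilon)$.

*Proof:* See Subsection III-B.

Thus a critical density exists, but it is exponentially small in the payload. For 100 bits it is below $10^{-30}$, whereas the numerical curves look flat up to $\mu\approx0.006$ when $\epsilon=10^{-3}$ [8]. The next theorem describes this much larger range.

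**Theorem 2.** Fix $0<\epsilon\le1/4$ and $\lambda>0$, and let
$$\mu_M=\frac{\lambda}{\sqrt2\,L^{3/2}},\qquad \beta_M=\sqrt{E^*(M,\mu_M,\epsilon)}-\sqrt{2L}.$$
Then:

1) $\displaystyle\liminf_{M\to\infty}\beta_M\ge\max\Big\{q+\frac{\lambda\epsilon}2,\ \frac{(1-\epsilon)\lambda}2-\frac{\varphi(q)}{1-\epsilon}\Big\}$.

2) $\displaystyle\limsup_{M\to\infty}\beta_M\le\max\Big\{q+\lambda\epsilon,\ \frac\lambda2\Big\}$.

*Proof:* See Subsection III-C.

In this scaling, the two terms of (1) correspond to $\beta_M\to q$ and $\beta_M\to\lambda/2$. Both bounds lie within $\lambda\epsilon+\varphi(q)/(1-\epsilon)$ of $\max\{q,\lambda/2\}$, which makes (1) precise. For $\epsilon=10^{-3}$ and $0<\lambda\le12$, the bounds differ by less than $0.01$, while their value ranges from about $3.09$ to $6$.

Below the knee, that is, for $\lambda\le2q/(1-2\epsilon)$, Theorem 2 and (3) give
$$\big(\tfrac12-o(1)\big)\,\mu_M\epsilon E_1^2\ \le\ E^*-E_1\ \le\ \big(1+o(1)\big)\,\mu_M\epsilon E_1^2 .\tag{4}$$
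The undecoded users have power about $\mu_M\epsilon E_1$ per channel use. The upper bound in (4) is the cost of treating them as Gaussian noise. The lower bound says that no choice of codebooks and decoder avoids more than half of this cost.

### B. Proof of Theorem 1

Part 1) follows by giving each user $M-1$ exclusive channel uses and a simplex codebook.

For Part 2), we show that a user can match the single-user error probability only if the interference it sees is almost determined by $Y$. A dimension count shows that this cannot hold for most users when $(M-1)\mu>1$.

Suppose that $E^*=E_1$. Then there are codes with $n\to\infty$, $k/n\to\mu$, energies $E_{(n)}\to E_1$, and error probability at most $\epsilon$. Let
$$Y_i=Y-\sum_{j\ne i}X_j=X_i+Z .$$
Let $e_i$ and $e_i^\circ$ be the maximum a posteriori error probabilities for $W_i$ given $Y$ and given $Y_i$, respectively.

We have $e_i\ge e_i^\circ\ge e_1(M,E_{(n)})\to\epsilon$, and the average of the $e_i$ is at most $\epsilon$. Hence all but $o(k)$ users have $e_i\le\epsilon+o(1)$. Delete the other users. This increases no $e_i$, since the receiver can simulate them. We may therefore assume that
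$$\max_i|e_i-\epsilon|\to0,\qquad\max_i|e_i^\circ-\epsilon|\to0 .\tag{5}$$

The number $e_i^\circ$ is a continuous function of the Gram matrix of codebook $i$. By compactness and the uniqueness in (2), these Gram matrices converge uniformly to that of the regular simplex. For large $n$, the differences of the codewords of user $i$ thus span a space $\mathcal H_i$ of dimension $M-1$. Let $P_i$ be the orthogonal projection onto $\mathcal H_i$.

**Lemma 3.** Under (5), $\ \max_i\mathbb E\|P_i(Y_i-\mathbb E[Y_i|Y])\|^2\to0$.

*Proof:* See Appendix A.

Let $\mathcal H=\bigoplus_i\mathcal H_i$, and let $\mathsf A:\mathcal H\to\mathbb R^n$ add the $k$ components. Let $\Pi$ be the orthogonal projection onto $\ker\mathsf A$, so that $\operatorname{tr}\Pi\ge(M-1)k-n$. Define $\tilde X\in\mathcal H$ by $\tilde X_i=X_i-\mathbb E[X_i|Y]$.

The $i$-th component of $(\mathsf A^*\mathsf A-I)\tilde X$ is
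$$P_i\sum_{j\ne i}\tilde X_j=-P_i(Y_i-\mathbb E[Y_i|Y]).$$
Since $\Pi(\mathsf A^*\mathsf A-I)=-\Pi$, Lemma 3 gives
$$\mathbb E\langle\tilde X,\Pi\tilde X\rangle=\mathbb E\|\Pi\tilde X\|^2=o(k).\tag{6}$$

We now bound the left-hand side from below, using the blocks $\Pi_{ij}$ of $\Pi$. The convergence to the simplex gives a constant $c>0$ with
$$\mathbb E\operatorname{Cov}(X_i|Y)\succeq\mathbb E\operatorname{Cov}(X_i|Y_i)\succeq cP_i .$$
The diagonal blocks therefore contribute at least $c\operatorname{tr}\Pi$.

The off-diagonal blocks contribute $\sum_i\mathbb E\langle\tilde X_i,\xi_i\rangle$, where $\xi_i=\sum_{j\ne i}\Pi_{ij}\tilde X_j$. We have $\sum_i\mathbb E\|\xi_i\|^2\le4\mathbb E\|\tilde X\|^2=O(k)$. Since $\xi_i$ is a function of $Y$ and $(W_j)_{j\ne i}$, we may replace $\tilde X_i$ by its conditional mean given these variables. This mean is
$$m_i(Y_i)-\mathbb E[m_i(Y_i)|Y],\qquad m_i(y)=\mathbb E[X_i|Y_i=y].$$
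The function $m_i$ depends only on $P_iy$. It is $E_{(n)}$-Lipschitz, because its Jacobian is $\operatorname{Cov}(X_i|Y_i=y)$. By Lemma 3 and the Cauchy–Schwarz inequality, the off-diagonal contribution is $o(k)$.

Hence (6) implies $c((M-1)k-n)\le o(k)$, so $\mu\le1/(M-1)$. This proves Part 2). ∎

### C. Proof of Theorem 2

We start with an outline. For large $M$, the decodability of a user is governed by the noise component along its codeword. A user that narrowly fails can still be decoded with a short list. The users that narrowly fail or narrowly succeed must therefore jointly satisfy a sum-rate constraint. This limits the probability of success as a function of the noise component, and Part 1) follows by integration. Part 2) uses Gaussian codebooks and a decoder that chooses which users to treat as noise.

*1) Proof of Part 1):* With Section IV in mind, we allow list decoders. The receiver outputs sets $\mathcal L_i(Y)\subseteq\{1,\dots,M\}$ satisfying
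$$\mathbb E\sum_i|\mathcal L_i(Y)|\le kL,\tag{7}$$
and user $i$ is in error if $W_i\notin\mathcal L_i(Y)$. Ordinary decoders satisfy (7) when $M\ge3$.

Let $u_i(w)=x_i(w)/\|x_i(w)\|$, or any unit vector if $x_i(w)=0$. Put $U_i=u_i(W_i)$ and $G_i=\langle U_i,Z\rangle$. Then $G_i$ is standard Gaussian and independent of the messages and of $Z-G_iU_i$. Define the *success profile*
$$p_M(s)=\frac1k\sum_i\Pr\big\{W_i\in\mathcal L_i\big(Y+(s-G_i)U_i\big)\big\}.$$
The per-user error probability equals $1-\int\varphi\,p_M$.

**Lemma 4.** Fix $\lambda>0$ and $b\in\mathbb R$. Consider any sequence of codes satisfying (7), with $M\to\infty$, $\sqrt2L^{3/2}k/n\to\lambda$, and $\sqrt E=\sqrt{2L}+b$. For every real $t$,
$$\limsup\int_{-\infty}^t\Phi(s)p_M(s)\,ds\le\frac{(t+b)_+^2}{2\lambda},\tag{8}$$
$$\limsup\int_{-\infty}^t(t-s)\varphi(s)p_M(s)\,ds\le\frac{(t+b)_+^2}{2\lambda}.\tag{9}$$

*Proof:* See Appendix B.

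Let $b>\liminf\beta_M$. Along a subsequence of $M$, there are codes as in Lemma 4 with error probability at most $\epsilon+o(1)$. Let $p$ be a weak-* limit point of $p_M$ in $L^\infty(\mathbb R)$. Then $0\le p\le1$ and $\int\varphi p\ge1-\epsilon$, and $p$ satisfies (8) and (9).

*The second term.* Since $\int(s+q)_+\varphi(s)\,ds=\varphi(q)+q(1-\epsilon)$, we have
$$\int s\varphi(s)p(s)\,ds\le\int(s+q)_+\varphi(s)\,ds-q(1-\epsilon)=\varphi(q).$$
If $t=\lambda(1-\epsilon)-b\ge0$, then (9) gives $t(1-\epsilon)-\varphi(q)\le\lambda(1-\epsilon)^2/2$, that is,
$$b\ge\frac{(1-\epsilon)\lambda}2-\frac{\varphi(q)}{1-\epsilon}.\tag{10}$$
If $t<0$, then (10) is immediate.

*The first term.* Suppose that $b=q+h$ with $0<h\le q$. By (8), $p=0$ almost everywhere on $(-\infty,-b)$, and
$$\int_{-b}^t\Phi(s)p(s)\,ds\le\int_{-b}^t\frac{s+b}\lambda\,ds\qquad\text{for all }t\ge-b .$$
Let $H=\varphi/Q$. The weight $\varphi(s)/\Phi(s)=H(-s)$ is positive and decreasing. Integration by parts shows that the inequality is preserved when both integrands are multiplied by it.

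Take $t=-q+h$. Since $1-\epsilon\le\int_{-b}^t\varphi p+1-\Phi(t)$, we obtain
$$h\varphi(q)\le\Phi(-q+h)-\Phi(-q)\le\int_{-b}^t\varphi p\le\frac1\lambda\int_{-h}^hH(q+u)(h-u)\,du .\tag{11}$$
The function $H$ is convex with $0<H'<1$ [11], and $H'(0)=2/\pi$. Hence $2/\pi\le H'<1$ on $[0,\infty)$, and
$$\int_{-h}^h\big(H(q+u)-H(q)\big)(h-u)\,du\le\int_0^hu\Big[(h-u)-\frac2\pi(h+u)\Big]du<0 .$$
The right-hand side of (11) is therefore at most $2h^2H(q)/\lambda=2h^2\varphi(q)/(\lambda\epsilon)$. It follows that $h\ge\lambda\epsilon/2$.

Since $b>\liminf\beta_M$ was arbitrary, we conclude that $\liminf\beta_M\ge q+\min\{\lambda\epsilon/2,q\}$.

It remains to treat the case $\lambda\epsilon/2>q$. As $\epsilon\le1/4$, we then have
$$\frac{(1-2\epsilon)\lambda}2\ge2q\ge q+\frac{\varphi(q)}{1-\epsilon}.$$
So (10) already implies $b\ge q+\lambda\epsilon/2$. This proves Part 1).

*2) Proof of Part 2):* Fix $b>\max\{q+\lambda\epsilon,\lambda/2\}$ and a large $M$, and let $\sqrt E=\sqrt{2L}+b$. Draw all $kM$ codewords independently from $\mathcal N(0,\frac{E-1}nI_n)$. Below, "with high probability" refers to $n\to\infty$, and implied constants depend only on $b$ and $\lambda$. With high probability, all codewords meet the energy constraint.

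Among all sets $\mathcal C$ with at most one codeword per user, the decoder outputs a minimizer $\hat{\mathcal C}$ of
$$\mathcal J(\mathcal C)=\frac{n-2}2\ln\Big\|Y-\sum_{x\in\mathcal C}x\Big\|^2+|\mathcal C|L .$$

*Wrong codewords.* Let $\mathcal T$ be the set of transmitted codewords. Write $\mathcal C_0=\mathcal C\cap\mathcal T$ and $\mathcal C_1=\mathcal C\setminus\mathcal T$. If $\mathcal C_1\neq\emptyset$, the sum of its codewords is isotropic and independent of $Y-\sum_{x\in\mathcal C_0}x$. With $\theta$ the angle between these two vectors,
$$\mathcal J(\mathcal C)\ge\mathcal J(\mathcal C_0)+|\mathcal C_1|L+\frac{n-2}2\ln\sin^2\theta .$$
The variable $\sin^2\theta$ has the $\mathrm{Beta}(\frac{n-1}2,\frac12)$ distribution, so
$$\mathbb E(\sin^2\theta)^{-(n-2)/2}=\frac{\sqrt\pi\,\Gamma(n/2)}{\Gamma((n-1)/2)}\le n .$$
By Markov's inequality and the union bound, the probability that some $\mathcal C$ has $\mathcal J(\mathcal C)<\mathcal J(\mathcal C_0)-2k$ is at most
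$$2^k\sum_j\binom{kM}jM^{-j}\,ne^{-2k}\le n(2/e)^k\to0 .$$
With high probability, $\hat{\mathcal C}\cap\mathcal T$ thus minimizes $\mathcal J$ over the subsets of $\mathcal T$ up to an additive $2k$.

*Omitted codewords.* Given $Z$, we can write $\langle X_i,Z\rangle=\sqrt{(E-1)/n}\,\|Z\|\,G_i'$ with independent standard Gaussians $G_i'$. With high probability, $\sum_i|G_i'|\le k$ and $\|Z\|^2=n(1+o(1))$.

Next we use the bound $\Pr\{|\chi_n^2-n|>2\sqrt{nk}+2k\}\le2e^{-k}$ [12]. A union bound over the $2^k$ sets $A$ of users shows that, with high probability, $\|S_A\|^2=|A|E+O(kL^{1/4})$ for all $A$. Consequently,
$$\frac{\|Z+S_A\|^2}{\|Z\|^2}=1+\frac{|A|E+2\sqrt E\sum_{i\in A}G_i'+O(kL^{1/4})}n=1+O(L^{-1/2}).$$
Expand the logarithm to second order, and let $a=|A|/k$. Identifying users with their transmitted codewords, we get, uniformly in $A$,
$$\frac{\mathcal J(\mathcal T\setminus A)-\mathcal J(\mathcal T)}{k\sqrt{2L}}=ba+\frac1k\sum_{i\in A}G_i'-\frac{\lambda a^2}2+O(L^{-1/4}).\tag{12}$$
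By the law of large numbers, $\min_{|A|=ak}\frac1k\sum_{i\in A}G_i'$ tends to $-\varphi(Q^{-1}(a))$ uniformly in $a$. With high probability, the fraction of omitted users therefore minimizes
$$\Psi(a)=ba-\varphi(Q^{-1}(a))-\frac{\lambda a^2}2,\qquad0\le a\le1,$$
up to an additive $O(L^{-1/4})$.

For $a<1/2$, we have $\Psi(1-a)-\Psi(a)=(b-\lambda/2)(1-2a)>0$. Moreover, $\Psi'(a)=b-Q^{-1}(a)-\lambda a$ is concave on $(0,1/2]$ and positive at both $\epsilon$ and $1/2$. It is thus positive on $[\epsilon,1/2]$, and every minimizer of $\Psi$ lies in $[0,\epsilon)$.

By continuity, there is an $\epsilon'<\epsilon$ with $\min_{[\epsilon',1]}\Psi>\min_{[0,1]}\Psi$. For large $M$, the fraction of errors is therefore at most $\epsilon'$ with high probability. Hence, for all large $n$, some realization of the codebooks is an $(n,\lfloor\mu_Mn\rfloor,M,E,\epsilon)$ code. ∎

## IV. Minimum Energy of Random Many-Access Channels

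### A. Main Result

We consider two models with $k=\lfloor\mu n\rfloor$ active users and $kM$ codewords in total, each of energy at most $E$.

- *Random activity.* For a divisor $r$ of $M$, there are $rk$ users with $M/r$ messages each. A uniformly chosen set of $k$ users is active, and each of them sends a uniform message.
- *Unsourced access* [3]. There is one common codebook, from which the $k$ users choose independently and uniformly. Two users that choose the same message are both counted as errors.

In both models, the receiver outputs a list of at most $k$ codeword indices. An active user is in error if its index is missing. The minimum energy is defined as in Definition 2, with the error probability averaged over the active users.

**Theorem 5.** Both parts of Theorem 2 hold for random activity, with any choice of $r=r_M$, and for unsourced access.

*Proof:* See Subsection IV-B.

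At this precision, the three models thus obey the same bounds, in which only the number $M$ of codewords per active user appears.

### B. Proof of Theorem 5

*1) Converse:* For random activity, a genie reveals a uniformly chosen partition of the users into $k$ groups of size $r$, each containing one active user.

For unsourced access, it reveals an $M$-tuple for each user. The tuple holds the transmitted index at a uniform position, and independent uniform indices elsewhere.

Given this side information, either model becomes that of Section II, with the groups or tuples as codebooks. Let $\mathcal L_i$ consist of the entries of the $i$-th codebook that appear in the receiver's list. For random activity, $\sum_i|\mathcal L_i|\le k$. For unsourced access, each added index is listed with probability at most $1/M$, so $\mathbb E\sum_i|\mathcal L_i|\le2k$.

Hence there is a realization of the side information for which
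$$\text{error probability}+\frac1{kL}\,\mathbb E\sum_i|\mathcal L_i|\le\epsilon+\frac2L .$$
For large $M$, this code satisfies (7) and has error probability at most $\epsilon+o(1)$. The proof of Part 1) of Theorem 2 applies to it.

*2) Achievability:* Let the decoder minimize $\mathcal J$ over all sets of at most $k$ codewords. The bound on wrong codewords already counts all these sets. For random activity, nothing else changes.

For unsourced access, let $\nu_j$ be the multiplicity of the $j$-th distinct transmitted codeword $x_j$. Collisions of different pairs of users are pairwise independent events of probability $1/(kM)$. By Chebyshev's inequality, $\sum_{j:\nu_j\ge2}\nu_j^2=O(k/M)$ with high probability.

If a set $A$ of distinct codewords is omitted, the residual is $Z+\sum_jc_jx_j$, where $c_j=\nu_j-1+\mathbf 1\{j\in A\}$. With high probability, uniformly in $A$,
$$\sum_jc_j^2=|A|+O(k/M),\qquad\sum_jc_jG_j'=\sum_{j\in A}G_j'+o(k).$$
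So (12) is unchanged. Collisions add $O(1/M)$ to the fraction of errors, which is less than $\epsilon-\epsilon'$ for large $M$. ∎

## V. Comparison With Earlier Work

*Converses.* The single-user bound, based in earlier work on [13], gives $\liminf\beta_M\ge q$ for every $\lambda$. In the scaling of Theorem 2, Fano's inequality gives only $E^*\ge(2-o(1))(1-\epsilon)L$, which is weaker. Neither bound detects the knee at fixed $\epsilon$, nor the slope before it. Part 1) of Theorem 2 detects both.

*Achievability.* Part 2) of Theorem 2 is the less novel half. Its form is what the potential functions of [6], [7] suggest for large payloads, and the link between almost perfect cancellation and replica predictions is discussed in [5]. We gave a direct proof to cover all three models. Decoding a subset of users while treating the rest as noise goes back to Bettesh and Shamai [14] and is used in [5].

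*Techniques.* The changes of measure in Appendix B are in the spirit of [13]. Selecting users by their decoding outcome makes their codewords dependent. This is the difficulty addressed by wringing in strong converses [15]. Recent converses for a fixed number of users adapt the reference measure to the covariance of the codebook [16], [17], as we do. Here the number of users is unbounded, and Lemma 7 controls the dependence by standard decoupling and symmetrization.

## VI. Conclusion

Communication on the Gaussian MnAC is exactly free of interference only at densities that orthogonal access already supports. For large payloads and small $\epsilon$, the flat region extends approximately up to $\sqrt2\,Q^{-1}(\epsilon)(\ln M)^{-3/2}$. Within it, the energy penalty grows linearly with the density and is of order $\mu\epsilon E_1^2$, both for sourced and for unsourced access.

We have not closed the factor of two in (4). We expect the upper bound to be exact. Theorems 2 and 5 are also asymptotic in the payload, and the constants in our proofs are too large to improve the numerical bounds at 100 bits.

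## Appendix A: Proof of Lemma 3

It suffices to show that every sequence of users $i=i_n$ has a subsequence along which the expectation vanishes. Passing to a subsequence, identify $\mathcal H_i$ with $\mathbb R^{M-1}$ so that the vectors $P_ix_i(w)$ converge to the vertices of a fixed regular simplex.

Let $\pi(\cdot|Y_i)$ be the posterior of $W_i$ given $Y_i$, and let $d(Y_i)$ be its maximizer. Both depend only on $P_iY_i$. With $\hat W_i$ the maximum a posteriori decision from $Y$, (5) gives
$$\mathbb E\big[\pi(d(Y_i)|Y_i)-\pi(\hat W_i|Y_i)\big]=e_i-e_i^\circ\to0 .$$
The gap between the two largest posterior probabilities converges in distribution to a strictly positive variable. Hence $\Pr\{\hat W_i\ne d(Y_i)\}\to0$.

Draw a message vector $W'$ from the posterior given $Y$, conditionally independently of $W$. Let $Y_i'=Y-\sum_{j\ne i}x_j(W_j')$. Since $(W',Y)$ and $(W,Y)$ have the same law,
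$$\Pr\{d(Y_i)\ne d(Y_i')\}\to0 .\tag{13}$$

We next show that (13) survives a shift. The law $P$ of $(W,W',Y)$ has density
$$M^{-2k}\,\frac{\gamma(y-s(w))\,\gamma(y-s(w'))}{f_Y(y)},$$
where $s(w)=\sum_jx_j(w_j)$ and $f_Y$ is the density of $Y$. Let $P_u$ be the law of $(W,W',Y+u)$. Each Gaussian factor contributes $\|u\|^2/2$ to the relative entropy, so
$$D(P_u\|P)=\|u\|^2-D\big(f_Y\,\|\,f_Y(\cdot+u)\big)\le\|u\|^2 .$$
By data processing, $P_u(\mathcal A)\ln(1/P(\mathcal A))\le\|u\|^2+\ln2$ for every event $\mathcal A$. If $U$ is an independent standard Gaussian vector in $\mathcal H_i$, then (13) therefore implies
$$\Pr\{d(Y_i+U)\ne d(Y_i'+U)\}\to0 .$$

The vectors $P_iY_i$ and $P_iY_i'$ have bounded fourth moments. Along a further subsequence they converge jointly in law to some $(V,V')$. The simplex decoder makes the same decision at $V+U$ and $V'+U$ almost surely.

This forces $V=V'$ almost surely. Indeed, for $v\ne v'$ choose vertices $a,a'$ with $\langle a-a',v-v'\rangle>0$. If $u$ is close to $N(a+a')-(v+v')/2$ with $N$ large, the decisions at $v+u$ and $v'+u$ are $a$ and $a'$. Such $u$ have positive Gaussian measure.

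By uniform integrability, $\mathbb E\|P_i(Y_i-Y_i')\|^2\to0$. This quantity equals $2\mathbb E\|P_i(Y_i-\mathbb E[Y_i|Y])\|^2$. ∎

## Appendix B: Proof of Lemma 4

The proof rests on a sum-rate bound for random sets of users. Let $\chi(u)=u-\ln(1+u)$.

**Lemma 6.** Suppose that $kE\le n$ and $0<\eta<1$. Let $\mathcal B_0$ be a random set of users, depending arbitrarily on the messages and the noise. There exist a random set $\mathcal B\subseteq\mathcal B_0$ with $\mathbb E|\mathcal B_0\setminus\mathcal B|\le\eta k$ and a probability density $f$ such that, with $\rho=\mathbb E|\mathcal B|/k$,
$$\mathbb E\ln\frac{\gamma(Z)}{f(S_{\mathcal B}+Z)}\le\mathbb E\sum_{i\in\mathcal B}\Big(\frac E2+\sqrt E\,G_i\Big)-(1-\eta)\frac n2\,\chi\Big(\frac{\rho kE}n\Big)+\frac{84k}{\eta^3}.$$

*Proof:* See Appendix C.

Fix $t$, $\eta$, and an integer $J\ge1$. Let $\zeta=J^{-1/2}$ and $\mathcal D=\{0,\zeta,\dots,J\zeta\}$. Let $\Delta_i$ be the smallest $\delta\in\mathcal D$ with $W_i\in\mathcal L_i(Y+\delta U_i)$, or $\infty$ if there is none. Put $T_i=G_i+\Delta_i$.

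For large $M$ we have $kE\le n$. Apply Lemma 6 to $\mathcal B_0=\{i:T_i<t\}$ to obtain $\mathcal B$, $f$ and $\rho$.

### A. Short Lists

Define $\mathcal L_i^\delta(y)=\{w:w\in\mathcal L_i(y+\delta u_i(w))\}$. Then $W_i\in\mathcal L_i^{\Delta_i}(Y)$ for every $i\in\mathcal B$.

For a fixed unit vector $u$, a set $\mathcal A$, and $\delta\ge0$,
$$\Pr\{Y+\delta u\in\mathcal A\}=\mathbb E\big[\mathbf 1_{\mathcal A}(Y)\,e^{\delta\langle u,Z\rangle-\delta^2/2}\big]\le e^{\delta\sqrt{2L}+\delta^2/2}\Pr\{Y\in\mathcal A\}+Q(\sqrt{2L}).$$
The inequality follows by splitting at $\langle u,Z\rangle=\sqrt{2L}+\delta$. Summing over $w$ and using $Q(\sqrt{2L})\le1/M$, we get
$$\mathbb E|\mathcal L_i^\delta(Y)|\le e^{\delta\sqrt{2L}+\delta^2/2}\,\mathbb E|\mathcal L_i(Y)|+1 .$$
For $i\in\mathcal B$,
$$\ln|\mathcal L_i^{\Delta_i}(Y)|-\Delta_i\sqrt{2L}\le\ln\Big(1+\sum_{\delta\in\mathcal D}e^{-\delta\sqrt{2L}}|\mathcal L_i^\delta(Y)|\Big).$$
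Jensen's inequality and (7) now give
$$\mathbb E\sum_{i\in\mathcal B}\ln|\mathcal L_i^{\Delta_i}(Y)|\le\sqrt{2L}\;\mathbb E\sum_{i\in\mathcal B}\Delta_i+O(k\ln L).\tag{14}$$

### B. Counting

For a fixed set $B$ and fixed shifts $(\delta_i)_{i\in B}$ in $\mathcal D$, define, with $0/0=0$,
$$\Lambda_{B,\delta}=\frac{f(S_B+Z)}{\gamma(Z)}\prod_{i\in B}\frac{M\,\mathbf 1\{W_i\in\mathcal L_i^{\delta_i}(Y)\}}{|\mathcal L_i^{\delta_i}(Y)|}.$$
Condition on the messages outside $B$, and sum over those in $B$ for each value $y$ of the output. This gives $\mathbb E\Lambda_{B,\delta}\le\int f=1$.

There are $(J+2)^k$ pairs $(B,\delta)$. By Jensen's inequality, $\mathbb E\ln\Lambda_{\mathcal B,\Delta}\le k\ln(J+2)$, that is,
$$\rho kL\le\mathbb E\ln\frac{\gamma(Z)}{f(S_{\mathcal B}+Z)}+\mathbb E\sum_{i\in\mathcal B}\ln|\mathcal L_i^{\Delta_i}(Y)|+k\ln(J+2).\tag{15}$$

We have $E/2-L=b\sqrt{2L}+b^2/2$ and, uniformly in $\rho$,
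$$\frac n2\,\chi\Big(\frac{\rho kE}n\Big)=k\sqrt{2L}\,\Big(\frac{\lambda\rho^2}2+o(1)\Big).$$
Insert Lemma 6 and (14) into (15), and divide by $k\sqrt{2L}$. This yields
$$\frac1k\,\mathbb E\sum_{i\in\mathcal B}(b+T_i)\ge(1-\eta)\frac{\lambda\rho^2}2-o(1).$$
Consequently,
$$\frac1k\,\mathbb E\sum_{i\in\mathcal B}(t-T_i)\le(t+b)\rho-(1-\eta)\frac{\lambda\rho^2}2+o(1)\le\frac{(t+b)_+^2}{2(1-\eta)\lambda}+o(1).$$
On $\mathcal B_0\setminus\mathcal B$ we have $0<t-T_i\le t-G_i$. By the Cauchy–Schwarz inequality, these users add at most $\sqrt{\eta(1+t^2)}$ to the left-hand side. Letting $\eta\to0$ after $M\to\infty$, we conclude that
$$\limsup\frac1k\sum_i\mathbb E(t-T_i)_+\le\frac{(t+b)_+^2}{2\lambda}.\tag{16}$$

### C. The Success Profile

If user $i$ succeeds, then $T_i=G_i$. So (16) implies (9).

For (8), note that the points $G_i+\delta$ at which decoding succeeds are at least $T_i$ and are at least $\zeta$ apart. Hence
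$$(t-T_i)_+\ge\zeta\sum_{\delta\in\mathcal D}\mathbf 1\big\{W_i\in\mathcal L_i(Y+\delta U_i),\ G_i+\delta\le t-\zeta\big\}.$$
Averaging over $i$ and taking expectations, the right-hand side becomes
$$\int_{-\infty}^{t-\zeta}p_M(s)\,\zeta\sum_{j=0}^J\varphi(s-j\zeta)\,ds .$$
As $J\to\infty$, the Riemann sums $\zeta\sum_j\varphi(s-j\zeta)$ converge to $\Phi(s)$ in $L^1((-\infty,t])$. Since $0\le p_M\le1$, (16) implies (8). ∎

## Appendix C: Proof of Lemma 6

We first bound how strongly independent vectors can be aligned by selecting a subset.

**Lemma 7.** Let $V_1,\dots,V_k$ be independent bounded random vectors, and let $\Gamma=\sum_i\mathbb EV_iV_i^{\mathsf T}$, with operator norm $\|\Gamma\|$. Then
$$\mathbb E\max_B\sum_{i\ne j\in B}\langle V_i,V_j\rangle\le4k\|\Gamma\|+16\sqrt{k\operatorname{tr}\Gamma^2}.$$

*Proof:* Let $\varepsilon_i$ be independent uniform signs. Consider at most $k$ independent bounded vectors $A_i$ and a bounded set $\mathcal S$, and put $\Gamma_A=\sum_i\mathbb EA_iA_i^{\mathsf T}$. The Cauchy–Schwarz inequality, symmetrization, and the contraction principle [18, Sec. 11.3] give
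$$\mathbb E\sup_{s\in\mathcal S}\sum_i|\langle A_i,s\rangle|\le\sqrt k\sup_{s\in\mathcal S}\|\Gamma_A^{1/2}s\|+2\,\mathbb E\sup_{s\in\mathcal S}\Big\langle\sum_i\varepsilon_iA_i,s\Big\rangle .\tag{17}$$

A uniformly random index set contains $i$ and omits $j\neq i$ with probability $1/4$. The quantity in the lemma is therefore at most
$$4\max_I\ \mathbb E\sup_{s\in\mathcal S_I}\sum_{i\in I}|\langle V_i,s\rangle|,$$
where $\mathcal S_I$ is the set of subset sums of $(V_j)_{j\notin I}$. Apply (17) conditionally on these vectors.

The expectation of the second term in (17) is at most
$$2\sum_{j\notin I}\mathbb E\Big|\Big\langle\sum_{i\in I}\varepsilon_iV_i,V_j\Big\rangle\Big|\le2\sqrt{k\operatorname{tr}\Gamma^2}.$$
For the first term, apply (17) again, now to $A_j=\Gamma^{1/2}V_j$ and the unit ball:
$$\mathbb E\sup_{s\in\mathcal S_I}\|\Gamma^{1/2}s\|\le\mathbb E\sup_{\|z\|\le1}\sum_{j\notin I}|\langle\Gamma^{1/2}V_j,z\rangle|\le\sqrt k\,\|\Gamma\|+2\sqrt{\operatorname{tr}\Gamma^2}.$$
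Adding the terms proves the lemma. ∎

We now prove Lemma 6. Call $(i,w)$ *frequent* if $\Pr\{i\in\mathcal B_0\mid W_i=w\}\ge\eta$. Let $\mathcal B$ consist of those $i\in\mathcal B_0$ for which $(i,W_i)$ is frequent. Then $\mathbb E|\mathcal B_0\setminus\mathcal B|\le\eta k$. Define
$$\Sigma=\mathbb E\sum_{i\in\mathcal B}X_iX_i^{\mathsf T},\qquad R=(I_n+\Sigma)^{-1},\qquad\bar X_i=X_i\,\mathbf 1\{(i,W_i)\text{ is frequent}\}.$$
The $\bar X_i$ are independent of each other and of $Z$, and $\sum_i\mathbb E\bar X_i\bar X_i^{\mathsf T}\preceq\Sigma/\eta$.

Let $\sigma_1,\dots,\sigma_n$ be the eigenvalues of $\Sigma$, and let $D=\frac12\sum_j\chi(\sigma_j)$. Since $\chi(\sigma)\ge\sigma^2/(2(1+\sigma))$,
$$\operatorname{tr}\big[(R\Sigma)^2\big]\le4D,\qquad\operatorname{tr}\big[\Sigma(I_n-R)^2\big]\le4D .\tag{18}$$

Take $f$ to be the density of $\mathcal N(0,I_n+\Sigma)$. Using $\operatorname{tr}(R\Sigma)+\operatorname{tr}R=n$, we find
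$$\mathbb E\ln\frac{\gamma(Z)}{f(S_{\mathcal B}+Z)}=\frac12\operatorname{tr}\Sigma-D+\frac12\mathbb E\sum_{i\ne j\in\mathcal B}X_i^{\mathsf T}RX_j+\mathbb E\sum_{i\in\mathcal B}X_i^{\mathsf T}RZ .\tag{19}$$

Apply Lemma 7 to $V_i=R^{1/2}\bar X_i$. Here $\Gamma\preceq R\Sigma/\eta$, so $\|\Gamma\|\le1/\eta$ and, by (18), $\operatorname{tr}\Gamma^2\le4D/\eta^2$. The third term of (19) is thus at most $2k/\eta+16\sqrt{kD}/\eta$.

Replacing $R$ by $I_n$ in the last term of (19) changes it by at most
$$\sum_i\mathbb E|\bar X_i^{\mathsf T}(I_n-R)Z|\le2\sqrt{kD/\eta},$$
again by (18). We also have $18\sqrt{kD}/\eta\le\eta D+81k/\eta^3$, and $D\ge\frac n2\chi(\operatorname{tr}\Sigma/n)$ by convexity. Hence (19) is at most
$$g(\operatorname{tr}\Sigma)+\mathbb E\sum_{i\in\mathcal B}\|X_i\|G_i+\frac{83k}{\eta^3},\qquad g(v)=\frac v2-(1-\eta)\frac n2\,\chi\Big(\frac vn\Big).\tag{20}$$

It remains to replace each $\|X_i\|^2$ by $E$. On $[0,n]$ we have $g'\ge1/4$, and $\operatorname{tr}\Sigma\le\rho kE\le n$. Therefore
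$$g(\operatorname{tr}\Sigma)\le g(\rho kE)-\frac14\,\mathbb E\sum_{i\in\mathcal B}\big(E-\|X_i\|^2\big).$$
Finally,
$$\|X_i\|G_i-\sqrt E\,G_i\le\tfrac14\big(\sqrt E-\|X_i\|\big)^2+G_i^2\le\tfrac14\big(E-\|X_i\|^2\big)+G_i^2 .$$
Substituting both bounds into (20) proves Lemma 6. ∎
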